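\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\newcommand{\addperiod}[1]{#1.}
\titleformat{\section}[block]{\scshape\Large\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{1em}{\addperiod}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{1em}{\addperiod}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
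\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\ptilde}{\tilde{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\title{\textsc{A converse to the ramification bounds for crystalline representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textsc{Abstract.}
Let $p \geqslant 3$.
By the work of Fontaine and his successors, the Hodge--Tate weights of a crystalline representation bound the ramification of its reduction modulo $p$.
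We prove the converse.
Over an absolutely unramified field, a mod $p$ representation of any dimension whose upper ramification breaks are at most $m \in \NN$ has a crystalline lift with weights in $[0, p^{m+1}-1]$, and this interval is optimal for every $m$.
Over an arbitrary base, we deduce that the largest break determines, up to a bounded factor, the least weight in which a mod $p$ representation is torsion crystalline.
We also show that the bounds modulo $p^n$ have no converse as $n$ grows: the semistable representations with weights in a fixed interval never cut out the whole algebraic closure.

\section{Introduction}

Let $p \geqslant 3$, and let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$.
Write $e$ for its absolute ramification index and $G_K$ for its absolute Galois group.
A torsion representation of $G_K$ is called \textit{torsion crystalline} (resp.\ \textit{torsion semistable}) \textit{with weights in $[0, r]$} if it is the quotient of two $G_K$-stable lattices in a crystalline (resp.\ semistable) representation with Hodge--Tate weights in $[0, r]$.
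Our convention is that the cyclotomic character has weight $-1$.

Such representations cannot be very ramified.
Fontaine proved this for finite flat group schemes in \cite{Fon85}, and used it to show that there are no nonzero abelian schemes over $\ZZ$.
His bound was extended to small weights in \cite{Abr90, Fon93, Hat09}, and to all weights by Caruso and Liu in \cite{CL11}.
For $e = 1$, \v{C}oupek sharpened the bound modulo $p$ by means of Wach modules in \cite{Cou24}.
In \cite[Section 5]{CL11}, Caruso and Liu raised the inverse problem of deciding when a given torsion representation is torsion crystalline with prescribed weights, and they observed that large ramification is an obstruction.
This leads to the following:

\begin{ques}
	Is ramification the only obstruction?
	That is, does a bound on the ramification of a mod $p$ representation of $G_K$ force it to be torsion crystalline with bounded weights, and if so, what is the best bound?
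\end{ques}

For finite $k$, Gao and Liu showed in \cite{GL20} that every torsion representation is torsion crystalline with some weights.
Emerton and Gee showed in \cite[Theorem 6.4.4]{EG23} that a mod $p$ representation of dimension $d$ has a crystalline lift with weights in $[0, dp-1]$.
Lifts with prescribed weights were constructed for special classes of representations in \cite{GHLS17, Bar18}.
The bounds of \cite{GL20, EG23} grow with the dimension, so they do not address the question: representations of bounded ramification can be indecomposable of arbitrarily large dimension.

In this article we answer the question affirmatively for every $K$ (see Theorem \ref{intro:general}).
For $e = 1$ and any integral bound on the ramification, we find the exact bound on the weights (see Theorem \ref{intro:unramified}).
We then show that nothing of the kind holds for representations of large exponent $p^n$ and fixed weights (see Theorem \ref{intro:fields}).

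\subsection{Ramification bounds}

Let $G_K^x$, for $x \geqslant 0$, be the upper numbering filtration of \cite[Chapter IV]{Ser79}.
Representations are always continuous and finitely generated over their coefficient ring.

\begin{defi}
	Let $T$ be a torsion representation of $G_K$.
	Its \textit{break} $v(T)$ is the least real number $v \geqslant 0$ such that $G_K^x$ acts trivially on $T$ for all $x > v$.
	Its \textit{crystalline weight} $w(T)$ is the least $r \in \NN$ such that $T$ is torsion crystalline with weights in $[0, r]$.
\end{defi}

Up to the sign convention, $w(T)$ is the c-weight studied by Ozeki in \cite{Oze18}.
The break of a finite Galois extension of $K$ is that of the regular representation of its Galois group.

We shall use the case $n = 1$ of \cite[Theorem 1.3]{CL11}, which reads as follows in our numbering.
Suppose that $T$ is killed by $p$ and torsion semistable with weights in $[0, s]$, where $s \geqslant 1$, and write $s/(p-1) = p^{\alpha}\beta$ with $\alpha \in \NN$ and $1/p < \beta \leqslant 1$.
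Then $v(T) \leqslant e(1 + \alpha + \max(\beta, \tfrac{1}{p-1}))$.
Cyclotomic twists do not change $v(T)$, and for $s = 2r$ we have $p^{\alpha} < pr$.
So, for $r \geqslant 1$ and $T$ killed by $p$,
\begin{equation}\label{eq:caruso_liu}
	T \textrm{ torsion semistable with weights in } [-r, r] \quad \Longrightarrow \quad v(T) < v_r := e(\log_p r + 3).
\end{equation}

\subsection{From ramification to weights}

Set $F := W(k)[1/p]$.
We treat $F$ first, and pass to $K$ by induction of representations.

\subsubsection{The unramified case}

Our main result is the following:

\begin{thm}[Theorem \ref{thm:unramified}]\label{intro:unramified}
	Let $m \in \NN$.
	\begin{enumerate}
		\item Let $\FF$ be a finite field of characteristic $p$, and let $\bar\rho \colon G_F \to \GL_d(\FF)$ have break at most $m$.
		Then $\bar\rho$ lifts to a crystalline representation $G_F \to \GL_d(W(\FF))$ with Hodge--Tate weights in $[0, p^{m+1}-1]$.
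		\item There is an $\FF_p$-representation $T$ of $G_F$ with $v(T) = m$ and $w(T) = p^{m+1}-1$.
	\end{enumerate}
\end{thm}

For $m = 0$ one recovers the familiar interval $[0, p-1]$ for tame representations.
The proof takes place in the \'etale $(\varphi, \Gamma)$-module of $\bar\rho$, which contains a largest lattice satisfying the axioms of an effective Wach module modulo $p$.
We describe this lattice explicitly, and use the ramification theory of the field of norms to show that its height is at most $p^{m+1}-1$ (see Proposition \ref{prop:height}).
Next, we show that maximality kills the obstructions to lifting it without increasing the height (see Propositions \ref{prop:vanishing} and \ref{prop:lifting}).
For (2), we show that no step of the height estimate can be improved for the regular representation of a suitable Lubin--Tate extension (see Proposition \ref{prop:optimal}).

\begin{rem}
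	Largest $\varphi$-stable lattices go back to \cite{Fon90}, and were studied for Breuil--Kisin modules in \cite{CL09}.
	We use Wach modules over the ring of $\FF_p^{\times}$-invariants of $W(k)[\![q-1]\!]$, as in \cite{Fon90}, and we rely on \cite{Abh24} for their equivalence with the Wach modules of \cite{Ber04}.
	Our obstructions lie in the top cohomology of a complex formed from $1-\varphi$ and $\gamma-1$.
	It is a variant, with different lattices, of the syntomic complex of \cite{Abh24}, whose top cohomology is shown there to vanish after inverting $p$.
\end{rem}

\subsubsection{The general case}

Let $b$ be the break of the Galois closure of $K/F$.
It is zero when $K/F$ is tame.

\begin{thm}[Theorem \ref{thm:general}]\label{intro:general}
	For every $\FF_p$-representation $T$ of $G_K$, we have
	\begin{equation*}
		p^{-3} \cdot p^{v(T)/e} < \max(w(T), 1) < p^{b+2} \cdot p^{v(T)/e}.
	\end{equation*}
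\end{thm}

The first inequality is \eqref{eq:caruso_liu}, and the second is its converse.
Thus a family of mod $p$ representations has bounded crystalline weight if and only if it has bounded ramification.
For instance, the crystalline weights of the tensor powers $T^{\otimes n}$ are bounded independently of $n$ (see Corollary \ref{cor:tensor}).

\begin{rem}
	We do not treat $p = 2$, and we do not claim that the constants in Theorem \ref{intro:general} are optimal.
	For ramified $K$ we obtain $T$ as a quotient of crystalline lattices, whose rank may exceed $\dim T$.
	Also, unlike the lifts of \cite{EG23}, those of Theorem \ref{intro:unramified} have repeated weights in general, as they must once $d > p^{m+1}$.
\end{rem}

\subsection{Fields cut out by representations of bounded weight}

For $v \geqslant 0$, let $K^{(v)}$ be the union of the finite Galois extensions of $K$ of break at most $v$.
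For $r \geqslant 1$, let $K_{r,1}$ be the compositum of the fields cut out by the $\FF_p$-representations $T$ with $w(T) \leqslant r$.
Let $K_{r,\infty}$ be the compositum of the maximal tame extension of $K$ and of the fields cut out by all semistable $p$-adic representations with weights in $[0, r]$.

The ramification bounds for representations killed by $p^n$ contain a term $en$, and the ramification of $K_{r,\infty}$ is unbounded since it contains $K(\mu_{p^{\infty}})$.
A converse to these bounds, even at the level of fields and up to an additive constant, would give $K_{r,\infty} = \overline{K}$.
In fact, allowing all exponents gains only a constant:

\begin{thm}[Theorem \ref{thm:fields}]\label{intro:fields}
	Let $r \geqslant 1$ and $v \geqslant 0$.
	\begin{enumerate}
		\item If $v \leqslant e(\log_p r - b - 2)$, then $K^{(v)} \subset K_{r,1}$.
		\item If $v \geqslant e(\log_p r + 6)$, then $K^{(v)} \not\subset K_{r,\infty}$.
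	\end{enumerate}
\end{thm}

The missing elements are explicit radicals.
For example, the torsion points of all abelian varieties over $\QQ_p$ with semistable reduction generate a field which contains no $p$-th root of $1-\zeta_{p^4}$ (see Corollary \ref{cor:radical}).

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects the facts that we need on Wach modules and on the field of norms.
In Section \ref{sec:lattices} we construct the largest Wach lattice of a mod $p$ representation, bound its height and lift it.
Theorems \ref{intro:unramified} and \ref{intro:general} are proved in Section \ref{sec:weights}, and Theorem \ref{intro:fields} in Section \ref{sec:fields}.

\section{Galois representations and \texorpdfstring{$(\varphi, \Gamma)$}{(phi, Gamma)}-modules}\label{sec:prelim}

The cyclotomic character $\chi$ identifies $\Gal(F(\mu_{p^{\infty}})/F)$ with $\ZZ_p^{\times} = \Delta \times \Gamma$, where $\Delta$ has order $p-1$ and $\Gamma = 1+p\ZZ_p$.
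Let $F_{\infty}$ be the fixed field of $\Delta$, so that $\Gal(F_{\infty}/F) = \Gamma$.
Let $\gamma$ be the generator of $\Gamma$ with $\chi(\gamma) = 1+p$, and put
\begin{equation*}
	\tau := \gamma - 1.
\end{equation*}

\subsection{Period rings}

Let $A := W(k)[\![\mu]\!]$ and $q := 1+\mu$.
The ring $A$ has a Frobenius $\varphi$, extending that of $W(k)$, with $\varphi(q) = q^p$.
It has a $W(k)$-linear action of $\Delta \times \Gamma$ with $g(q) = q^{\chi(g)}$.
Put $\ptilde := \sum_{a \in \FF_p} q^{[a]}$ and $\mu_0 := \ptilde - p$.
Then $S := A^{\Delta}$ equals $W(k)[\![\mu_0]\!]$, the elements $\mu_0$ and $\ptilde$ are unit multiples in $A$ of $\mu^{p-1}$ and $\varphi(\mu)/\mu$ respectively, and
\begin{equation}\label{eq:ring_s}
	\varphi(\mu_0) \in \mu_0\ptilde^{p-1}S, \qquad \tau(S) \subset \mu_0\ptilde S.
\end{equation}
For these facts see \cite[Section 2.1]{Abh24}.

Let $u$ be the common image of $\mu_0$ and $\ptilde$ in $S/p$.
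Set $R := S/p = k[\![u]\!]$ and $E := k(\!(u)\!) = k(\!(\mu)\!)^{\Delta}$.
By \eqref{eq:ring_s} we have $\tau(u^aR) \subset u^{a+1}R$ for all $a \in \ZZ$.
We normalise the valuation of $E^{\mathrm{sep}}$ by $\val(u) = 1$.

\subsection{Wach modules}\label{subsec:wach}

The field $E$ is the field of norms of $F_{\infty}/F$.
By \cite{Fon90}, the functor
\begin{equation*}
	D(T) := (E^{\mathrm{sep}} \otimes_{\FF_p} T)^{\Gal(\overline{F}/F_{\infty})}
\end{equation*}
is an exact $\otimes$-equivalence from $\FF_p$-representations of $G_F$ to \'etale $(\varphi, \Gamma)$-modules over $E$.

\begin{defi}
	A \textit{Wach module of height $\leqslant r$} is a finite free $S$-module $M$ with a semilinear endomorphism $\varphi$ and a commuting continuous semilinear action of $\Gamma$, such that $\tau(M) \subset \mu_0M$ and $\ptilde^rM \subset S\varphi(M)$.
\end{defi}

The next statement combines \cite[Proposition III.4.2 and Th\'eor\`eme III.4.4]{Ber04}, which build on \cite{Wac96, Col99}, with the descent from $A$ to $S$ in \cite[Section 3.1]{Abh24}.

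\begin{thm}\label{thm:wach}
	There is an equivalence $\Lambda \mapsto M(\Lambda)$ from $G_F$-stable $\ZZ_p$-lattices in crystalline representations with weights in $[0, r]$ to Wach modules of height $\leqslant r$.
	Moreover, $(M(\Lambda)/p)[1/u] = D(\Lambda/p\Lambda)$, functorially in $\Lambda$.
\end{thm}

\subsection{Ramification in the field of norms}\label{subsec:norms}

Since $\psi$ will denote an operator, we write $\eta_{L/K}$ for the Herbrand function which passes from the upper to the lower numbering.
Put $\eta := \eta_{F_{\infty}/F}$.
We have $\Gamma^0 = \Gamma$, and $\Gamma^x$ is topologically generated by $\gamma^{p^j}$ when $j < x \leqslant j+1$ with $j \in \NN$.
Hence
\begin{equation*}
	\eta(m) = \frac{p^m-1}{p-1} \qquad \textrm{for } m \in \NN.
\end{equation*}

Let $L/F$ be a finite Galois extension.
Put $\calg := \Gal(LF_{\infty}/F)$ and $H := \Gal(LF_{\infty}/F_{\infty})$.
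The field of norms $E'$ of $LF_{\infty}$ carries an action of $\calg$, and it is Galois over $E$ with group $H$.
By \cite[Section 3.3]{Win83} this action respects ramification, in the following sense.
First,
\begin{equation}\label{eq:norms_subgroup}
	H^{\eta(x)} = H \cap \calg^x \qquad \textrm{for } x \geqslant 0,
\end{equation}
where the filtration on $H$ is that of $E'/E$.
Second, if $x > 0$, $g \in \calg^x$ and $z \in E'$, then
\begin{equation}\label{eq:norms_action}
	\val(gz - z) \geqslant \val(z) + \eta_{E'/E}(\eta(x))/e(E'/E).
\end{equation}
Let $\delta$ be the valuation of the different of $E'/E$.
In the upper numbering, \cite[Chapter IV, Proposition 4]{Ser79} becomes
\begin{equation}\label{eq:different}
	\delta = \int_{-1}^{\infty} \big(1 - |H^y|^{-1}\big) \, dy.
\end{equation}

\begin{lem}\label{lem:ramification}
	Suppose that $L/F$ has break at most $m \in \NN$, and put $h := (p-1)(\eta(m)+1) = p^m+p-2$.
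	\begin{enumerate}
		\item There is a lift $g \in \calg$ of $\gamma^{p^m}$ which acts trivially on $L$, and satisfies $\val(gz-z) \geqslant \val(z) + p^m$ for all $z \in E'$.
		\item We have $u^hO_{E'} \subset R\varphi(O_{E'})$.
	\end{enumerate}
\end{lem}
\begin{proof}
	For $x > m$ the group $H \cap \calg^x$ acts trivially on both $L$ and $F_{\infty}$.
	So $H^y = 1$ for $y > \eta(m)$, by \eqref{eq:norms_subgroup}.
	In particular $\eta_{E'/E}$ has slope $e(E'/E)$ beyond $\eta(m)$.
	Now choose $g$ in $\calg^{m+1}$, which is possible because this group surjects onto $\Gamma^{m+1}$.
	As $\eta(m+1) - \eta(m) = p^m$, claim (1) follows from \eqref{eq:norms_action}.

	By \eqref{eq:different} we have $\delta \leqslant \eta(m)+1$, that is, $(p-1)\delta \leqslant h$.
	Let $(z_i)$ be an $R$-basis of $O_{E'}$ and let $(z_i^*)$ be the dual basis for the trace form, so $\val(z_i^*) \geqslant -\delta$.
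	The trace commutes with $p$-th powers, so $(z_i^p)$ and $(z_i^{*p})$ are also dual bases of $E'/E$.
	For $z \in u^hO_{E'}$ we have $\val(zz_i^{*p}) \geqslant h - p\delta \geqslant -\delta$.
	Therefore the coefficients in $z = \sum_i \Tr(zz_i^{*p})z_i^p$ lie in $R$, which proves (2).
\end{proof}

\section{Wach lattices}\label{sec:lattices}

Let $D$ be an \'etale $(\varphi, \Gamma)$-module over $E$.
A \textit{lattice} in $D$ is a finitely generated $R$-submodule which spans $D$.
If $N$ is a lattice, then so is $\varphi^*N := R\varphi(N)$.
The operation $\varphi^*$ commutes with duals and tensor products.

\begin{defi}
	A lattice $N$ is a \textit{$\tau$-lattice} if $\tau(N) \subset uN$.
	It is a \textit{Wach lattice} if moreover $\varphi(N) \subset N$.
	A Wach lattice has \textit{height $\leqslant r$} if $u^rN \subset \varphi^*N$.
\end{defi}

Thus $N$ is a $\tau$-lattice exactly when $\gamma(N) = N$ and $\gamma$ is the identity on $N/uN$.
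This property passes to duals, to tensor products and to the lattices $u^aN$.
In particular, $\tau^j(N) \subset u^jN$ for all $j \in \NN$.

\subsection{The operator \texorpdfstring{$\psi$}{psi}}

Put $\widetilde{D} := k(\!(\mu)\!) \otimes_E D$, with $\Delta$ acting on the first factor.
Every $x \in \widetilde{D}$ can be written uniquely as $\sum_{i=0}^{p-1} q^i\varphi(x_i)$, and one sets $\psi(x) := x_0$.
The operator $\psi$ is additive and commutes with $\Delta \times \Gamma$, so it preserves $D = \widetilde{D}^{\Delta}$.
From the definition, $\psi(a\varphi(x)) = \psi(a)x$ for $a \in E$.
Similarly, $\psi(x \otimes \varphi(y)) = \psi(x) \otimes y$ in a tensor product.

\begin{lem}\label{lem:psi_criterion}
	For lattices $N_1$ and $N_2$ in $D$, we have $N_1 \subset \varphi^*N_2$ if and only if $\psi(u^2N_1) \subset uN_2$.
\end{lem}
\begin{proof}
	We have $\psi(\mu^pk[\![\mu]\!]) = \mu k[\![\mu]\!]$ and $\psi(\mu^{p-1}) = 1$.
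	Recall that $u$ is a unit multiple of $\mu^{p-1}$, and note that $2p-2 \geqslant p$.
	It follows that $\psi(u)$ is a unit of $R$ and that $\psi(u^2R) \subset \mu k[\![\mu]\!] \cap E = uR$.
	So the $R$-module $\{a \in E : \psi(u^2aR) \subset uR\}$ contains $R$ but not $u^{-1}$, and hence it equals $R$.

	Let $(n_i)$ be a basis of $N_2$, and write $x \in D$ as $\sum_i a_i\varphi(n_i)$ with $a_i \in E$.
	For $s \in R$ we have $\psi(u^2sx) = \sum_i \psi(u^2sa_i)n_i$.
	Thus $\psi(u^2Rx) \subset uN_2$ if and only if every $a_i$ lies in $R$.
\end{proof}

The next lemma is a version for lattices of the invertibility of $\gamma-1$ on the kernel of $\psi$, and it is proved by the usual argument (compare \cite{Her98, CC98}).

\begin{lem}\label{lem:psi_zero}
	Let $N$ be a $\tau$-lattice and let $x \in u^2\varphi^*N$.
	Then $\psi(x) \in uN$ and $x - \varphi\psi(x) \in \tau(\varphi^*N)$.
\end{lem}
\begin{proof}
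	The first claim follows from Lemma \ref{lem:psi_criterion}.
	Put $\widetilde{N} := k[\![\mu]\!] \otimes_R N$.
	Since $\tau(\mu) = q\mu^p$ in $k[\![\mu]\!]$ and $\tau(N) \subset uN$, we have $\tau(\mu^j\widetilde{N}) \subset \mu^{j+p-1}\widetilde{N} \subset \mu^{j+2}\widetilde{N}$ for all $j$.
	So for $1 \leqslant i \leqslant p-1$, the operator $q^i\gamma - 1 = (q^i-1) + q^i\tau$ induces multiplication by $i\mu$ on the $\mu$-adic graded pieces.
	By completeness, it maps $\widetilde{N}$ onto $\mu\widetilde{N}$.

	As $u^2$ is divisible by $\mu^p$, we have $x - \varphi\psi(x) = \sum_{i=1}^{p-1} q^i\varphi(x_i)$ with $x_i \in \mu\widetilde{N}$.
	Write $x_i = (q^i\gamma-1)y_i$ with $y_i \in \widetilde{N}$, and put $y := \sum_{i=1}^{p-1} q^i\varphi(y_i)$.
	This element lies in $k[\![\mu]\!] \otimes_R \varphi^*N$.
	From $\gamma(q^i) = q^i\varphi(q^i)$ we get $\tau(y) = x - \varphi\psi(x)$.
	The right side is fixed by $\Delta$, so we may replace $y$ by its average over $\Delta$, which lies in $\varphi^*N$.
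\end{proof}

\subsection{The largest Wach lattice}

We can now convert a bound on the ramification into a bound on the height.

\begin{prop}\label{prop:height}
	Let $T$ be an $\FF_p$-representation of $G_F$, and let $m \in \NN$ satisfy $v(T) \leqslant m$.
	Then $D(T)$ has a Wach lattice containing all other Wach lattices, and this lattice has height $\leqslant p^{m+1}-1$.
\end{prop}
\begin{proof}
	Let $L$ be the field cut out by $T$, and use the notation of Section \ref{subsec:norms}.
	Then $D := D(T) = (E' \otimes T)^H$ contains the lattice $D^+ := (O_{E'} \otimes T)^H$, which is stable under $\varphi$ and $\Gamma$.
	In an $\FF_p$-basis of $T$, the operator $\varphi$ raises coordinates to the $p$-th power.
	Hence every $\varphi$-stable lattice lies in $D^+$.

	Since $\tau^{p^m} = \gamma^{p^m}-1$ on $D$, Lemma \ref{lem:ramification} (1) gives
	\begin{equation}\label{eq:gain}
		\tau^{p^m}(u^aD^+) \subset u^{a+p^m}D^+ \qquad \textrm{for all } a \in \ZZ.
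	\end{equation}
	The map $R \otimes_{\varphi, R} O_{E'} \to R\varphi(O_{E'})$ is an $H$-equivariant isomorphism, and $\varphi \colon R \to R$ is flat.
	So $(R\varphi(O_{E'}) \otimes T)^H = \varphi^*D^+$, and Lemma \ref{lem:ramification} (2) gives
	\begin{equation}\label{eq:height_dplus}
		u^hD^+ \subset \varphi^*D^+, \qquad \textrm{where } h = p^m+p-2.
	\end{equation}

	For $a \in \ZZ$ define
	\begin{equation*}
		N[a] := \{x \in D : \tau^j(x) \in u^{a+j}D^+ \textrm{ for all } j \in \NN\},
	\end{equation*}
	and put $N := N[0]$.
	By \eqref{eq:gain}, it suffices to impose the conditions with $j < p^m$.
	In particular, $u^{p^m-1}D^+ \subset N \subset D^+$.
	For $s \in E$ we have the Leibniz formula
	\begin{equation*}
		\tau^j(sx) = \sum_{i=0}^j \binom{j}{i} \gamma^{j-i}(\tau^i(s)) \, \tau^{j-i}(x).
	\end{equation*}
	It shows that $sN[a] \subset N[a+c]$ whenever $s \in u^cR$.
	Hence $N$ is a lattice and $N[a] = u^aN$.
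	By definition $\tau(N) \subset N[1] = uN$.
	Also $\varphi(N) \subset N$, because $\tau^j\varphi(N) \subset \varphi(u^jD^+) \subset u^jD^+$.
	So $N$ is a Wach lattice.
	Any Wach lattice $N'$ satisfies $\tau^j(N') \subset u^jN' \subset u^jD^+$, and is therefore contained in $N$.

	It remains to bound the height.
	Put $r := h + (p-1)(p^m-1) = p^{m+1}-1$.
	Let $x \in u^{r+2}N$ and $0 \leqslant j < p^m$.
	Then $r + j - h \geqslant pj$, so \eqref{eq:height_dplus} gives
	\begin{equation*}
		\tau^j(x) \in u^{r+2+j}D^+ \subset u^{2+pj}\varphi^*D^+ = u^2\varphi^*(u^jD^+).
	\end{equation*}
	By Lemma \ref{lem:psi_criterion}, $\tau^j\psi(x) = \psi\tau^j(x)$ lies in $u^{j+1}D^+$.
	Thus $\psi(x) \in N[1] = uN$.
	A second application of Lemma \ref{lem:psi_criterion} yields $u^rN \subset \varphi^*N$.
\end{proof}

\subsection{Lifting the largest Wach lattice}

In this subsection $N$ is the largest Wach lattice of $D = D(T)$.
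We put $\cale := \End_R(N) = N^{\vee} \otimes_R N$, which is a $\tau$-lattice in $D^{\vee} \otimes_E D$.

\begin{prop}\label{prop:vanishing}
	We have $u\cale + u^2\varphi^*\cale \subset (1-\varphi)(u\cale) + \tau(\cale + \varphi^*\cale)$.
\end{prop}
\begin{proof}
	Let $U$ be the right side; it is an additive subgroup.
	For large $c$ we have $\varphi(u^a\cale) \subset u^{a+1}\cale$ for all $a \geqslant c$.
	Then $1-\varphi$ is bijective on $u^c\cale$, so $u^c\cale \subset U$.
	Moreover, Lemma \ref{lem:psi_zero} shows that
	\begin{equation}\label{eq:x_psi}
		x - \psi(x) = (x - \varphi\psi(x)) - (1-\varphi)\psi(x) \in U \qquad \textrm{for } x \in u^2\varphi^*\cale,
	\end{equation}
	and that $\psi(x) \in u\cale$ for such $x$.
	So it is enough to prove that $u\cale \subset U$.

	Put $J := N^{\vee}$.
	This is a $\tau$-lattice with $J \subset \varphi^*J$.
	Consider
	\begin{equation*}
		J_1 := \{l \in J : ul \otimes n \in U \textrm{ for all } n \in N\}.
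	\end{equation*}
	It is an $R$-submodule, since scalars can be moved to the second factor.
	It contains $u^cJ$, so it is a lattice.
	We must show that $J_1 = J$.

	Let $l \in J_1$ and $n \in N$.
	In the identity
	\begin{equation*}
		\tau(l) \otimes \gamma(n) = \tau(l \otimes n) - ul \otimes u^{-1}\tau(n),
	\end{equation*}
	both terms on the right lie in $U$.
	Since $\gamma(N) = N$ and $u^{-1}\tau(l) \in J$, we obtain $u^{-1}\tau(l) \in J_1$.
	So $J_1$ is a $\tau$-lattice.

	Next, the element $x := u^2l \otimes \varphi(n)$ lies in $U$ because $u\varphi(n) \in N$.
	It lies in $u^2\varphi^*\cale$ because $l \in \varphi^*J$.
	By \eqref{eq:x_psi}, the element $\psi(x) = \psi(u^2l) \otimes n$ lies in $U$.
	We also have $\psi(u^2l) \in uJ$ by Lemma \ref{lem:psi_criterion}.
	Hence $\psi(u^2J_1) \subset uJ_1$, and the same lemma gives $J_1 \subset \varphi^*J_1$.

	Dualising, we find that $J_1^{\vee}$ is a Wach lattice of $D$ containing $N$.
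	By maximality $J_1^{\vee} = N$, so $J_1 = J$.
\end{proof}

\begin{prop}\label{prop:lifting}
	Let $T$ be a representation of $G_F$ of dimension $d$ over a finite field $\FF$ of characteristic $p$.
	If the largest Wach lattice of $D(T)$ has height $\leqslant r$, then $T$ lifts to a free $W(\FF)$-module of rank $d$ which is a lattice in a crystalline representation with weights in $[0, r]$.
\end{prop}
\begin{proof}
	Put $R_{\FF} := R \otimes_{\FF_p} \FF$ and $S_{\FF} := S \otimes_{\ZZ_p} W(\FF)$, with $\varphi$ and $\gamma$ acting on the first factor.
	These rings are finite products of rings $k'[\![u]\!]$ and $W(k')[\![\mu_0]\!]$ respectively, and $\gamma$ preserves each factor.
	By maximality $N$ is stable under $\FF^{\times}$, so it is an $R_{\FF}$-module.
	It is free of rank $d$, because it has no $u$-torsion and $E^{\mathrm{sep}} \otimes_R N = E^{\mathrm{sep}} \otimes_{\FF_p} T$.

	The group $\FF^{\times}$ has order prime to $p$, and it acts on $\End_E(D)$ by conjugation, commuting with $\varphi$ and $\gamma$.
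	Averaging over it shows that Proposition \ref{prop:vanishing} remains true for $\End_{R_{\FF}}(N)$.
	From now on $\cale$ denotes the latter ring.

	Fix a basis of $N$, and let $\bar{P}$ and $\bar{Q}$ be the matrices of $\varphi$ and $\gamma$.
	We write $a^{\varphi}$ and $a^{\gamma}$ for the entrywise actions on a matrix $a$.
	Then $\cale = \Mat_d(R_{\FF})$ and $\varphi^*\cale = \bar{P}\cale\bar{P}^{-1}$, and the operators on $\cale[1/u]$ are
	\begin{equation*}
		\varphi(a) = \bar{P}a^{\varphi}\bar{P}^{-1}, \qquad \gamma(a) = \bar{Q}a^{\gamma}\bar{Q}^{-1}.
	\end{equation*}
	By the theory of elementary divisors, $\bar{P} = \bar{X}\bar{Z}\bar{Y}$ with $\bar{X}, \bar{Y} \in \GL_d(R_{\FF})$ and $\bar{Z}$ diagonal.
	On each factor of $R_{\FF}$, we may take the diagonal entries of $\bar{Z}$ to be powers $u^i$ with $0 \leqslant i \leqslant r$.
	Lift $\bar{Z}$ to a diagonal matrix $Z$ over $S_{\FF}$ by replacing each $u^i$ with $\ptilde^i$.
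	We will construct lifts $X, Y, Q \in \GL_d(S_{\FF})$ of $\bar{X}, \bar{Y}, \bar{Q}$ such that
	\begin{equation}\label{eq:commutation}
		Q \equiv 1 \bmod \mu_0, \qquad QP^{\gamma} = PQ^{\varphi}, \qquad \textrm{where } P := XZY.
	\end{equation}

	Suppose that we have a solution modulo $p^n$, with $n \geqslant 1$.
	Lift $X$, $Y$ and $Q$ to $S' := S_{\FF}/p^{n+1}$, keeping the condition $Q \equiv 1 \bmod \mu_0$.
	The element $\ptilde$ is invertible in $S'[1/\mu_0]$, and over this ring we can write
	\begin{equation*}
		B := QP^{\gamma}(Q^{\varphi})^{-1}P^{-1} = 1 + p^n\beta, \qquad \textrm{with } \beta \in \cale[1/u].
	\end{equation*}
	We claim that $\beta \in u\cale + u^2\varphi^*\cale$.
	To see this, factor $B$ as $B_1 \cdot PB_2P^{-1}$, where
	\begin{equation*}
		B_1 := QX^{\gamma}(Z^{\gamma}Z^{-1})X^{-1}, \qquad B_2 := Y^{-1}Y^{\gamma}(Q^{\varphi})^{-1}.
	\end{equation*}
	By \eqref{eq:ring_s} we have $\gamma(\ptilde)/\ptilde \in 1+\mu_0S$.
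	Using \eqref{eq:ring_s} again, we see that $B_1$ and $B_2$ lie in $\GL_d(S')$, with $B_1 \equiv 1 \bmod \mu_0$ and $B_2 \equiv 1 \bmod \mu_0\ptilde$.
	Therefore
	\begin{equation*}
		B_1^{-1}(B-1) = P(B_2-1)P^{-1} - (B_1^{-1}-1)
	\end{equation*}
	belongs to $\call := \mu_0\Mat_d(S') + \mu_0\ptilde P\Mat_d(S')P^{-1}$.
	The module $X^{-1}\call X$ equals $\mu_0\Mat_d(S') + \mu_0\ptilde Z\Mat_d(S')Z^{-1}$.
	So it has an $S'$-basis consisting of the matrix units multiplied by units of $S'[1/\mu_0]$.
	Since $S' \cap p^nS'[1/\mu_0] = p^nS'$, it follows that $\call \cap p^n\Mat_d(S'[1/\mu_0]) = p^n\call$.
	Hence $\bar{B}_1^{-1}\beta$ lies in the reduction of $\call$ modulo $p$, which is $u\cale + u^2\varphi^*\cale$.
	Finally, $B \equiv 1 \bmod p$ gives $\bar{B}_1 = \bar{P}\bar{B}_2^{-1}\bar{P}^{-1}$.
	So $\bar{B}_1$ belongs to both rings $\cale$ and $\varphi^*\cale$, and the claim follows.

	By Proposition \ref{prop:vanishing}, there are $c \in u\cale$ and $a = a_1 + \bar{P}a_2\bar{P}^{-1}$, with $a_1, a_2 \in \cale$, such that
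	\begin{equation*}
		\beta + (1-\varphi)c + \tau(a) = 0.
	\end{equation*}
	Replace $Q$, $X$ and $Y$ by $(1+p^nc)Q$, $(1+p^na_1)X$ and $Y(1+p^na_2)$.
	Then $P$ becomes $(1+p^na)P$, and $\beta$ becomes
	\begin{equation*}
		\beta + c + \bar{Q}a^{\gamma}\bar{Q}^{-1} - \bar{P}c^{\varphi}\bar{P}^{-1} - a = 0.
	\end{equation*}
	This solves \eqref{eq:commutation} modulo $p^{n+1}$ without changing the solution modulo $p^n$.
	Passing to the limit, we obtain a solution over $S_{\FF}$.

	The matrices $P$ and $Q$ define commuting semilinear operators $\varphi$ and $\gamma$ on $M := S_{\FF}^d$.
	With $\frakm := (p, \mu_0)$, the operator $\gamma$ is the identity on each $\frakm^iM/\frakm^{i+1}M$.
	So it has $p$-power order on each $M/\frakm^iM$, and it extends to a continuous action of $\Gamma$.
	Thus $M$ is a Wach module of height $\leqslant r$ with an action of $W(\FF)$, and $M/p = N$.
	By Theorem \ref{thm:wach}, $M = M(\Lambda)$ for a crystalline lattice $\Lambda$ with weights in $[0, r]$.
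	The ring $W(\FF)$ acts on $\Lambda$, and $\Lambda/p\Lambda \simeq T$ as $\FF$-representations.
	Being $p$-torsion free, $\Lambda$ is free of rank $d$ over $W(\FF)$.
\end{proof}

\section{Weights and ramification}\label{sec:weights}

We now prove the converse to the ramification bounds modulo $p$, first over $F$ and then over $K$.

\subsection{Representations of \texorpdfstring{$G_F$}{GF}}

\begin{thm}\label{thm:unramified}
	Let $m \in \NN$.
	\begin{enumerate}
		\item Every representation $G_F \to \GL_d(\FF)$ of break at most $m$, where $\FF$ is a finite field of characteristic $p$, has a crystalline lift to $\GL_d(W(\FF))$ with weights in $[0, p^{m+1}-1]$.
		\item There is an $\FF_p$-representation $T$ of $G_F$ with $v(T) = m$ and $w(T) = p^{m+1}-1$.
	\end{enumerate}
\end{thm}
\begin{proof}
	Claim (1) follows from Propositions \ref{prop:height} and \ref{prop:lifting}.
	Claim (2) follows from (1) and Proposition \ref{prop:optimal} below.
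\end{proof}

For the example we need an extension whose different is almost as large as its break allows.
We keep the notation of Section \ref{subsec:norms}, and $h = p^m+p-2$.

\begin{lem}\label{lem:example}
	There is a finite Galois extension $L/F$ of break $m$ which contains $\mu_{p^{m+1}}$ and satisfies $(p-1)\delta > h-1$.
\end{lem}
\begin{proof}
	Choose $f$ with $p^f - 1 > ph$, and let $\QQ_{p^f}$ be the unramified extension of $\QQ_p$ of degree $f$.
	Let $L_0$ be its abelian extension with norm group $p^{\ZZ}(1+p^{m+1}\ZZ_{p^f})$.
	By local class field theory, $L_0$ is Galois over $\QQ_p$, contains $\mu_{p^{m+1}}$ and has break $m$.
	Moreover, $\Gal(L_0/\QQ_p)^m$ has order at least $p^f-1$.
	Put $L := L_0F$.
	An Eisenstein polynomial defining $L_0/\QQ_{p^f}$ stays Eisenstein over $F\QQ_{p^f}$.
	So $L/F$ and $L_0/\QQ_p$ have the same inertia group, with the same ramification filtration.

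	The image of $\calg^{m+1}$ in $\Gamma$ has index at most $p$ in the image of $\calg^m$.
	Hence $(H \cap \calg^m)\calg^{m+1}$ has index at most $p$ in $\calg^m$.
	Projecting to $\Gal(L/F)$, where $\calg^{m+1}$ has trivial image, and using \eqref{eq:norms_subgroup}, we get
	\begin{equation*}
		|H^{\eta(m)}| = |H \cap \calg^m| \geqslant (p^f-1)/p > h.
	\end{equation*}
	Now \eqref{eq:different} gives $(p-1)\delta > (p-1)(\eta(m)+1)(1-1/h) = h-1$.
\end{proof}

\begin{prop}\label{prop:optimal}
	Let $L$ be as in Lemma \ref{lem:example}, and let $T$ be the regular representation of $\Sigma := \Gal(L/F)$ over $\FF_p$.
	Then $w(T) \geqslant p^{m+1}-1$.
\end{prop}
\begin{proof}
	Suppose that $T$ is a quotient of a crystalline lattice $\Lambda$ with weights in $[0, r]$.
	By Theorem \ref{thm:wach}, the image $N$ of $M(\Lambda)$ in $D := D(T)$ is a Wach lattice of height $\leqslant r$.
	Its dual $J := N^{\vee}$ is then a $\tau$-lattice which is stable under $u^r\varphi$.

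	Regard $H$ as a subgroup of $\Sigma$, and $T$ as the space of functions $\Sigma \to \FF_p$.
	Then $D$ is the space of $H$-equivariant functions $y \colon \Sigma \to E'$, and $g \in \calg$ acts by $(gy)(\sigma) = g(y(g^{-1}\sigma))$.
	The pairing $\langle y, y' \rangle := \sum_{\sigma} y(\sigma)y'(\sigma)$ identifies $D^{\vee}$ with $D$.
	Put $\val(y) := \min_{\sigma} \val(y(\sigma))$.
	We have
	\begin{equation*}
		\val(u^r\varphi(y)) + \tfrac{r}{p-1} = p\big(\val(y) + \tfrac{r}{p-1}\big).
	\end{equation*}
	As $\val$ is bounded below on $J$, iterating $u^r\varphi$ shows that
	\begin{equation}\label{eq:val_bound}
		\val(y) \geqslant -\tfrac{r}{p-1} \qquad \textrm{for all } y \in J.
	\end{equation}

	Let $z$ generate the inverse different of $E'/E$.
	Define $y \in D$ by $y(\sigma) = \sigma(z)$ for $\sigma \in H$, and $y(\sigma) = 0$ otherwise.
	Since $N$ is $\varphi$-stable, every $y' \in N$ takes values in $O_{E'}$, and so $\langle y, y' \rangle = \Tr_{E'/E}(zy'(1))$ lies in $R$.
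	Thus $y \in J$.

	Put $j := p^m-1$.
	Then $u^{-j}\tau^j(y) \in J$, and $\tau^j = 1 + \gamma + \cdots + \gamma^j$ in characteristic $p$.
	The group $\Sigma/H = \Gal(L \cap F_{\infty}/F)$ is generated by $\gamma$, and it has order at least $p^m$ because $L$ contains $\mu_{p^{m+1}}$.
	So the functions $y, \gamma y, \ldots, \gamma^jy$ have disjoint supports, and $\val(u^{-j}\tau^j(y)) = -j-\delta$.
	By \eqref{eq:val_bound},
	\begin{equation*}
		r \geqslant (p-1)(j+\delta) > (p-1)(p^m-1) + h - 1 = p^{m+1}-2. \qedhere
	\end{equation*}
\end{proof}

\subsection{Representations of \texorpdfstring{$G_K$}{GK}}

Recall that $b$ denotes the break of the Galois closure of $K/F$.

\begin{thm}\label{thm:general}
	Every $\FF_p$-representation $T$ of $G_K$ satisfies
	\begin{equation*}
		p^{v(T)/e-3} < \max(w(T), 1) < p^{v(T)/e+b+2}.
	\end{equation*}
\end{thm}
\begin{proof}
	For $x > b$, the group $G_F^x$ is contained in $G_K$, and it equals $G_K^{\eta_{K/F}(x)}$.
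	The function $\eta_{K/F}$ has slope $e$ beyond $b$, so $\eta_{K/F}(x) \geqslant e(x-b)$.
	Thus $G_F^x$ acts trivially on $T$ when $x > b + v(T)/e$.
	Being normal in $G_F$, it then acts trivially on $T_0 := \Ind_{G_K}^{G_F}T$.

	By Theorem \ref{thm:unramified} (1), $T_0$ has a crystalline lift with weights in $[0, p^{m+1}-1]$, where $m := \lceil b + v(T)/e \rceil$.
	The restriction of this lift to $G_K$ is crystalline with the same weights, and it has $T$ as a quotient.
	Since $m + 1 < v(T)/e + b + 2$, we obtain the second inequality.
	The first is \eqref{eq:caruso_liu} with $r = \max(w(T), 1)$.
\end{proof}

\begin{cor}\label{cor:tensor}
	Let $T$ be an $\FF_p$-representation of $G_K$ which is torsion semistable with weights in $[0, r]$, where $r \geqslant 1$.
	Let $T'$ be any $\FF_p$-representation of the image of $G_K$ in $\GL(T)$, for example a tensor power of $T$.
	Then $w(T') < p^{b+5}r$.
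\end{cor}
\begin{proof}
	By \eqref{eq:caruso_liu} we have $v(T') \leqslant v(T) < e(\log_p r + 3)$.
	Now apply Theorem \ref{thm:general}.
\end{proof}

\section{Fields cut out by representations of bounded weight}\label{sec:fields}

Fix $r \geqslant 1$, and recall that $v_r = e(\log_p r + 3)$.
This section proves the following:

\begin{thm}\label{thm:fields}
	Let $v \geqslant 0$.
	\begin{enumerate}
		\item If $v \leqslant e(\log_p r - b - 2)$, then $K^{(v)} \subset K_{r,1}$.
		\item If $v \geqslant v_r + 3e$, then $K^{(v)} \not\subset K_{r,\infty}$.
	\end{enumerate}
\end{thm}

The proof is given after Proposition \ref{prop:radical}.

\subsection{Images of ramification groups}

For a single $p$-adic representation, Sen's theorem \cite{Sen72} compares the high ramification groups with the Lie filtration, with constants depending on the representation.
The point of the next statement is that its threshold depends only on $e$ and $r$.

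\begin{prop}\label{prop:powerful}
	Let $\rho \colon G_K \to \GL(\Lambda)$ be a lattice in a semistable representation with weights in $[0, r]$.
	Let $y \geqslant v_r$, $g \in G_K^{v_r}$ and $\sigma \in G_K^y$.
	Then $\rho(g\sigma g^{-1}\sigma^{-1}) = \rho(\sigma')^p$ for some $\sigma' \in G_K^y$.
\end{prop}
\begin{proof}
	By \eqref{eq:caruso_liu} we have $\rho(G_K^{v_r}) \subset 1 + p\End(\Lambda)$.
	Let $\frakh \subset p\End(\Lambda)$ be the $\ZZ_p$-span of $\log\rho(G_K^y)$.
	It is stable under conjugation by $G_K$, so it is a lattice in a semistable representation with weights in $[-r, r]$.
	Applying \eqref{eq:caruso_liu} again, we see that $G_K^{v_r}$ acts trivially on $\frakh/p\frakh$.
	In particular, for $t \in \rho(G_K^y)$ the operator $\ad(\log t) = \log\Ad(t)$ maps $\frakh$ into $p\frakh$.
	Thus $[\frakh, \frakh] \subset p\frakh$.

	By \cite[Theorem 9.8 and Section 4.3]{DDMS99}, $\exp(\frakh)$ is a uniform pro-$p$ group.
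	Its Frattini subgroup is $\exp(p\frakh)$, which is the set of its $p$-th powers, and the logarithm identifies the Frattini quotient with $\frakh/p\frakh$.
	The closed subgroup $\rho(G_K^y)$ surjects onto this quotient by the definition of $\frakh$.
	Hence $\rho(G_K^y) = \exp(\frakh)$.
	Since $g$ acts trivially on $\frakh/p\frakh$, the commutator in the statement lies in $\exp(p\frakh)$.
\end{proof}

\subsection{Missing radicals}

Let $K'/K$ be a finite Galois extension containing $\mu_p$, with uniformiser $\pi$, normalised valuation $v_{K'}$ and absolute ramification index $e'$.
We recall some standard facts on extensions of degree $p$ (see \cite[Chapter III, Section 2]{FV02}).
For $a \in K'^{\times}$, the break of $K'(a^{1/p})/K'$ is at most $pe'/(p-1)$, with equality for $a = \pi$.
If $j := v_{K'}(a-1)$ is prime to $p$ and $0 < j < pe'/(p-1)$, then this break equals $pe'/(p-1) - j$.

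Let $x$ be the break of $K'/K$ and put $i := \eta_{K'/K}(x)$.
Then $i$ is the last jump in the lower numbering (or $0$ if $K'/K$ is tame), and $i \leqslant e'/(p-1)$.
For $y > x$ we have
\begin{equation}\label{eq:beyond_break}
	G_K^y = G_{K'}^{\,i + (y-x)e'/e}.
\end{equation}

\begin{prop}\label{prop:radical}
	Suppose that $x \geqslant v_r$.
	Put $a := \pi$ if $p \nmid i$, and $a := 1+\pi$ if $p \mid i$.
	Then $K_{r,\infty}$ contains no $p$-th root of $a$.
\end{prop}
\begin{proof}
	Choose $g \in G_K^x$ acting nontrivially on $K'$.
	Then $v_{K'}(g\pi - \pi) = i+1$, and $i \geqslant 1$.
	Put $c := g(a)/a$ and $j := v_{K'}(c-1)$.
	We have $j = i$ if $p \nmid i$, and $j = i+1$ if $p \mid i$.
	In both cases $j$ is prime to $p$, and
	\begin{equation*}
		\frac{pe'}{p-1} - j \geqslant pi - j > i.
	\end{equation*}
	So the break of $K'(c^{1/p})/K'$ exceeds $i$.
	By \eqref{eq:beyond_break}, there are $y > x$ and $\sigma \in G_K^y \subset G_{K'}$ such that $\sigma$ fixes no $p$-th root of $c$.

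	Suppose that $\alpha \in K_{r,\infty}$ satisfies $\alpha^p = a$, and let $L$ be the Galois closure of $K'(\alpha)/K$.
	The field $K'$ is generated by $a$ over an unramified extension of $K$, so $L \subset K_{r,\infty}$.
	Taking a direct sum, we find a single $\rho$ as in Proposition \ref{prop:powerful} such that $L$ lies in the compositum of the field cut out by $\rho$ and a tame extension of $K$.
	Let $\sigma' \in G_K^y$ be given by that proposition.
	The elements $g$, $\sigma$ and $\sigma'$ lie in the wild inertia group, so $g\sigma g^{-1}\sigma^{-1}$ and $\sigma'^p$ agree on $L$.
	But $\sigma'$ fixes $K'$, and $\Gal(L/K')$ is killed by $p$.
	Hence $g$ and $\sigma$ commute on $L$.

	Write $\sigma(\alpha) = \zeta\alpha$ with $\zeta \in \mu_p$.
	As $g$ fixes $\zeta$, we get $\sigma(g\alpha) = g(\sigma\alpha) = \zeta g(\alpha)$.
	So $\sigma$ fixes $g(\alpha)/\alpha$, which is a $p$-th root of $c$.
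	This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
	For (1), let $L/K$ be a finite Galois extension of break at most $v$.
	By Theorem \ref{thm:general}, the regular representation $T$ of $\Gal(L/K)$ over $\FF_p$ satisfies $w(T) < p^{v/e+b+2} \leqslant r$.
	So $L \subset K_{r,1}$.

	For (2), let $K'$ and $x$ be as in the discussion before Proposition \ref{prop:radical}.
	By \eqref{eq:beyond_break}, for any $a \in K'^{\times}$ the Galois closure of $K'(a^{1/p})/K$ has break at most $x + pe/(p-1) \leqslant x + 3e/2$.
	For $a = \pi$ its break is at least $x + e$, because $i \leqslant e'/(p-1)$.
	Start from $K(\mu_p)$, and repeatedly adjoin a $p$-th root of a uniformiser and take the Galois closure over $K$.
	We reach an extension $K'$ with $v_r \leqslant x \leqslant v_r + 3e/2$.
	The radical of Proposition \ref{prop:radical} then lies in $K^{(v_r+3e)}$ but not in $K_{r,\infty}$.
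\end{proof}

\begin{cor}\label{cor:radical}
	Let $K = F$ and $m \geqslant 4$, and let $\alpha$ be a $p$-th root of $1-\zeta_{p^m}$, where $\zeta_{p^m}$ is a primitive $p^m$-th root of unity.
	Then $\alpha \notin F_{r,\infty}$ for $r \leqslant p^{m-4}$, whereas $\alpha \in F_{r,1}$ for $r \geqslant p^{m+2}-1$.
	In particular, $\alpha$ does not lie in the field generated by the torsion points of all abelian varieties over $F$ with semistable reduction.
\end{cor}
\begin{proof}
	Take $K' = F(\zeta_{p^m})$ and $\pi = 1-\zeta_{p^m}$.
	Then $x = m-1$, and $i = p^{m-1}-1$ is prime to $p$.
	If $r \leqslant p^{m-4}$, then $x \geqslant v_r$, so Proposition \ref{prop:radical} gives the first claim.
	The Galois closure of $K'(\alpha)/F$ has break at most $x + 3/2 \leqslant m+1$.
	Applying Theorem \ref{thm:unramified} (1) to its regular representation gives the second claim.

	For an abelian variety with semistable reduction, the torsion of order prime to $p$ is tamely ramified, and the dual of the $p$-adic Tate module is semistable with weights in $[0, 1]$.
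	So all of its torsion points are defined over $F_{1,\infty}$.
\end{proof}

\begin{thebibliography}{DDMS99}
\small

\bibitem[Abh24]{Abh24}
Abhinandan, \textit{Crystalline part of the Galois cohomology of crystalline representations}, arXiv preprint, 2024.

\bibitem[Abr90]{Abr90}
V.~Abrashkin, \textit{Ramification in \'etale cohomology}, Invent. Math. \textbf{101} (1990).

\bibitem[Bar18]{Bar18}
R.~Bartlett, \textit{Potentially diagonalisable lifts with controlled Hodge--Tate weights}, arXiv:1812.02042.

\bibitem[Ber04]{Ber04}
L.~Berger, \textit{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

\bibitem[CL09]{CL09}
X.~Caruso and T.~Liu, \textit{Quasi-semi-stable representations}, Bull. Soc. Math. France \textbf{137} (2009).

\bibitem[CL11]{CL11}
X.~Caruso and T.~Liu, \textit{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra \textbf{325} (2011). Numbering as in arXiv:0805.4227.

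\bibitem[CC98]{CC98}
F.~Cherbonnier and P.~Colmez, \textit{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998).

\bibitem[Col99]{Col99}
P.~Colmez, \textit{Repr\'esentations cristallines et repr\'esentations de hauteur finie}, J. Reine Angew. Math. \textbf{514} (1999).

\bibitem[\v{C}ou24]{Cou24}
P.~\v{C}oupek, \textit{Ramification bounds via Wach modules and $q$-crystalline cohomology}, arXiv:2410.23453.

\bibitem[DDMS99]{DDMS99}
J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[EG23]{EG23}
M.~Emerton and T.~Gee, \textit{Moduli stacks of \'etale $(\varphi, \Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. \textbf{215}, Princeton University Press, 2023.

\bibitem[FV02]{FV02}
I.~Fesenko and S.~Vostokov, \textit{Local fields and their extensions}, 2nd ed., American Mathematical Society, 2002.

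\bibitem[Fon85]{Fon85}
J.-M.~Fontaine, \textit{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. \textbf{81} (1985).

\bibitem[Fon90]{Fon90}
J.-M.~Fontaine, \textit{Repr\'esentations $p$-adiques des corps locaux. I}, in: The Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990.

\bibitem[Fon93]{Fon93}
J.-M.~Fontaine, \textit{Sch\'emas propres et lisses sur $\ZZ$}, in: Proceedings of the Indo-French Conference on Geometry, Hindustan Book Agency, 1993.

\bibitem[GL20]{GL20}
H.~Gao and T.~Liu, \textit{Loose crystalline lifts and overconvergence of \'etale $(\varphi, \tau)$-modules}, Amer. J. Math. \textbf{142} (2020).

\bibitem[GHLS17]{GHLS17}
T.~Gee, F.~Herzig, T.~Liu and D.~Savitt, \textit{Potentially crystalline lifts of certain prescribed types}, Doc. Math. \textbf{22} (2017).

\bibitem[Hat09]{Hat09}
S.~Hattori, \textit{On a ramification bound of torsion semi-stable representations over a local field}, J. Number Theory \textbf{129} (2009).

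\bibitem[Her98]{Her98}
L.~Herr, \textit{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France \textbf{126} (1998).

\bibitem[Oze18]{Oze18}
Y.~Ozeki, \textit{On Galois equivariance of homomorphisms between torsion crystalline representations}, Nagoya Math. J. \textbf{229} (2018).

\bibitem[Sen72]{Sen72}
S.~Sen, \textit{Ramification in $p$-adic Lie extensions}, Invent. Math. \textbf{17} (1972).

\bibitem[Ser79]{Ser79}
J.-P.~Serre, \textit{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[Wac96]{Wac96}
N.~Wach, \textit{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France \textbf{124} (1996).

\bibitem[Win83]{Win83}
J.-P.~Wintenberger, \textit{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{16} (1983).

\end{thebibliography}

\end{document}
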